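\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\re}{\operatorname{Re}}

\title{Boundary conditions for hyperbolic relaxation systems under the structural stability condition alone}
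\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-dimensional linear hyperbolic relaxation systems in a half-space whose boundary may be characteristic for both the relaxation and the equilibrium system. The system is only assumed to satisfy the structural stability condition. For an arbitrary boundary matrix, we derive a reduced boundary condition obeyed by every weak limit of solutions, and we find a matrix inequality which is necessary and sufficient for the relaxation limit to exist for all $L^2$ data. This inequality is equivalent to the characteristic Generalized Kreiss condition (c-GKC) in one space dimension and is strictly weaker in general. Under the c-GKC, we prove that the reduced boundary condition satisfies the Uniform Kreiss condition and obtain the optimal convergence rates for $H^1$ data. This removes the Shizuta-Kawashima-like condition, the Onsager relation, the constant hyperbolicity and the assumed regularity of the expansion from the results of Zhou and Yong.
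\end{abstract}

\noindent\textbf{Keywords:} Hyperbolic relaxation system; Reduced boundary condition; Characteristic boundary; Kreiss condition; Convergence rate

\medskip
\noindent\textbf{AMS subject classification:} 35L50; 35B25; 76N20

\section{Introduction}

Let $A_1,\dots,A_d$ and $Q$ be real constant $n\times n$ matrices and let $\epsilon>0$ be small. We consider the relaxation system
\begin{equation}\label{sys}
\cL_\epsilon U:=U_t+\sum_{j=1}^dA_jU_{x_j}-\frac1\epsilon QU=F
\end{equation}
for $x=(x_1,\hat x)$ in the half-space $\Omega=\{x_1>0\}\subset\R^d$, with the conditions
\begin{equation}\label{bc}
BU(0,\hat x,t)=b(\hat x,t),\qquad U(x,0)=U_0(x).
\end{equation}
In suitable variables $U=(u,v)$, the stiff term damps $v$ and does not act on $u$. As $\epsilon\to0$, one expects $v$ to vanish and $u$ to approach a solution of a smaller hyperbolic system, the \emph{equilibrium system}. The latter usually needs fewer boundary conditions than \eqref{sys}. Two questions arise. For which $B$ does the limit exist? Which \emph{reduced boundary condition} (rBC) does it satisfy?

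Yong \cite{Y2} studied these questions under his structural stability condition \cite{Y1}, for boundaries that are non-characteristic for both systems. He found that the Uniform Kreiss condition (UKC) of \cite{Kr} does not ensure a limit, introduced the Generalized Kreiss condition (GKC), and derived the rBC from it. Zhou and Yong treated boundaries that are characteristic for one of the two systems in \cite{ZY1,ZY2}, and for both in \cite{ZY}.

The paper \cite{ZY} contains the most general results that we know of. Its Theorem 4.3 derives from a characteristic GKC (c-GKC) an rBC which satisfies the UKC of \cite{MO}. Besides structural stability, this theorem assumes the Onsager relation and a Shizuta-Kawashima-like condition,
\begin{equation}\label{extra}
A_0Q=Q^TA_0,\qquad \ker A_1\cap\ker Q=\{0\},
\end{equation}
where $A_0$ is the symmetrizer. The accompanying error estimate \cite[Theorem 5.3]{ZY} also assumes constant hyperbolicity and the regularity of the terms of an asymptotic expansion.

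The conditions \eqref{extra} exclude natural examples. Consider Maxwell's equations in a good conductor,
\[
\mathsf H_t+\nabla\times\mathsf E=0,\qquad
\mathsf E_t-\nabla\times\mathsf H=-\varsigma\mathsf E/\epsilon,\qquad \varsigma+\varsigma^T>0 .
\]
They are structurally stable, but the normal magnetic field lies in $\ker A_1\cap\ker Q$. If the conductivity $\varsigma$ has non-real eigenvalues, as with the Hall effect, the first condition in \eqref{extra} fails as well.

In this work the system is only assumed to be structurally stable. We attach to $(A_1,Q)$ a subspace $Y\subset\R^n$ consisting of the jumps that a boundary layer can absorb. The rBC is then
\begin{equation}\label{rbc0}
B\begin{pmatrix}\bar u\\0\end{pmatrix}-b\in BY\qquad\text{at }x_1=0 .
\end{equation}
Our results are the following.
\begin{itemize}
\item[(1)] Every weak limit of solutions satisfies \eqref{rbc0}. No Kreiss condition is needed for this (Theorem \ref{weak}).
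\item[(2)] Under the c-GKC, \eqref{rbc0} consists of the correct number of conditions, does not involve the characteristic modes, and satisfies the UKC (Theorem \ref{main}). Thus \cite[Theorem 4.3]{ZY} holds without \eqref{extra}.
\item[(3)] The relaxation limit exists for all $L^2$ data if and only if a matrix inequality $(K_1)$ holds. A weaker inequality $(K_0)$ plays the same role for zero initial and boundary data (Theorem \ref{iff}). The c-GKC is equivalent to $(K_1)$ for $d=1$, but not for $d=2$ (Proposition \ref{oned}).
\item[(4)] Under the c-GKC, and also for homogeneous dissipative boundary conditions, the convergence is uniform in time, up to the initial layer, for all $L^2$ data (Theorem \ref{unif}). Under the c-GKC the rate for compatible $H^1$ data is $\epsilon^{1/2}$ or $\epsilon^{1/4}$, according to the rank of one matrix. It is optimal whenever boundary layers are present (Theorem \ref{rate}).
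\end{itemize}
We also show that strong convergence can fail under the GKC if structural stability is weakened to Yong's first stability condition (Proposition \ref{airy}).

The method differs from that of \cite{ZY2,ZY}, where the stable subspace is expanded by matrix perturbation theory. We use instead a duality between the boundary layers of \eqref{sys} and those of its adjoint, together with explicit correction terms. These terms have the scales $\epsilon$ and $\sqrt\epsilon$ of \cite{XX,ZY2}, but the profile of the second is a mere cut-off function, in the spirit of Kato \cite{Ka}. The uniform estimates rest on a known comparison with a dissipative problem \cite{GKO,ZY}. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} showed that this comparison needs no assumption on multiplicities.

Let us mention some further related work. For the linear Jin-Xin model, Xin and Xu \cite{XX} found a necessary and sufficient condition for stiff well-posedness and obtained convergence rates. For Cauchy problems, the equivalence of stability and convergence is studied by Lorenz and Schroll \cite{LS} and by Jin and Li \cite{JL}. Strictly dissipative conditions are used to verify the GKC in \cite{HLZ}. Error estimates for particular kinetic models with dissipative conditions on networks are proved in \cite{KZ}.

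The plan is as follows. Section \ref{s2} fixes the assumptions. Section \ref{s3} introduces the Kreiss conditions and the estimates that they imply. The rBC is derived in Section \ref{s4}, and its validity is established in Section \ref{s5}.

\section{Basic assumptions}\label{s2}

Fix $T>0$ and put $\Omega_T=\Omega\times(0,T)$ and $\Gamma_T=\R^{d-1}\times(0,T)$. We write $\|\cdot\|$ for the $L^2$ norm of a function over its whole domain, $\partial_j=\partial_{x_j}$, and $M^+$ for the Moore-Penrose inverse of a matrix $M$. Derivatives in $(\hat x,t)$ are called tangential and are denoted by $\partial^\alpha$. We always take $0<\epsilon\le1$. Constants $C,c>0$ do not depend on $\epsilon$, the frequencies or the data. We fix $\chi\in C_c^\infty([0,\infty))$ with $\chi=1$ near $0$ and $\int_0^\infty\chi=0$, so that $\chi_1(z)=\int_0^z\chi$ also has compact support.

\subsection{Assumptions for the relaxation system}

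Our only hypothesis on \eqref{sys} is the following condition from \cite{Y1}.

\begin{definition}[Structural stability condition]\label{ssc}
There are invertible matrices $P$ and $S$, of orders $n$ and $r$, and a symmetric positive definite matrix $A_0$ such that
\begin{itemize}
\item[(i)] $PQ=\diag(0,S)P$;
\item[(ii)] $A_0A_j$ is symmetric for every $j$;
\item[(iii)] $A_0Q+Q^TA_0\le-P^T\diag(0,I_r)P$.
\end{itemize}
\end{definition}

Passing to the unknown $PU$, we may take $P=I$. The upper left block of the semidefinite matrix $A_0Q+Q^TA_0$ is then zero. Hence its off-diagonal blocks vanish, which forces $A_0$ to be block diagonal. Passing next to $A_0^{1/2}U$, we may assume that
\begin{equation}\label{normal}
A_j=\begin{pmatrix}A_{j11}&A_{j12}\\A_{j12}^T&A_{j22}\end{pmatrix}=A_j^T,\qquad
Q=\diag(0,S),\qquad S+S^T\le-2\sigma I_r,\quad\sigma>0 .
\end{equation}
The matrix $S$ need not be symmetric. The blocks of $A_1$ are written $A_{11},A_{12},A_{22}$. With the same partition, $U=(u,v)$, $U_0=(u_0,v_0)$, $F=(F^I,F^{II})$ and $B=(B_u,B_v)$. The equilibrium system is
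\begin{equation}\label{equi}
\bar\cL\bar u:=\bar u_t+A_{11}\partial_1\bar u+\cC\bar u=F^I,\qquad \bar u|_{t=0}=u_0,\qquad \cC=\sum_{j\ge2}A_{j11}\partial_j .
\end{equation}
It is itself of the form \eqref{normal} with $r=0$, and objects attached to it carry a bar.

Let $n_+,n_-,n_0$ be the numbers of positive, negative and zero eigenvalues of $A_1$. Let $(R_+,R_-,R_0)$ be a corresponding orthogonal matrix of eigenvectors, and put $R_1=(R_+,R_-)$. Let $n_{1\pm}$ be the numbers of positive and negative eigenvalues of $A_{11}$, and let $\Pi_0,\Pi_1$ be the orthogonal projections onto its kernel and range. Set
\[
Z=\ker A_1,\qquad E=\ker Q=\R^{n-r}\times\{0\},\qquad E_0=\ker A_{11}\times\{0\},\qquad p=\operatorname{rank}(A_{12}^T\Pi_0).
\]
Note that $p=\dim(E_0+Z)-n_0$.

For a subspace $X\subset\R^n$, let $X^\dagger=(A_1X)^\perp$ be its orthogonal with respect to the form $W^TA_1V$. We will use the elementary rules
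\begin{equation}\label{dagger}
X^{\dagger\dagger}=X,\qquad \dim X^\dagger=n+n_0-\dim X,\qquad (X\cap X')^\dagger=X^\dagger+X'^\dagger,
\end{equation}
valid for $X,X'\supset Z$. Real subspaces are complexified when needed.

\subsection{Assumptions for the boundary condition}

As in \cite{MO,ZY}, $B$ is a real $n_+\times n$ matrix of full rank with $BR_0=0$. Thus $N:=\ker B$ contains $Z$. The adjoint boundary space $N_*:=N^\dagger$ has codimension $n_-$. We call $B$ \emph{dissipative} if $V^TA_1V\le0$ for all $V\in N$.

Let $\cH$ be the space of $U\in L^2(\Omega_T)$ for which $A_1\partial_1U$ and the first tangential derivatives are in $L^2(\Omega_T)$. Such a function belongs to $C([0,T];L^2(\Omega))$ and has a boundary value in $L^2(\Gamma_T)$ modulo $Z$. A \emph{test function} is a $\Phi\in\cH$ with $\Phi|_{t=T}=0$ and $\Phi|_{x_1=0}\in N_*$. By approximating the components in $N_*$ and $N_*^\perp$ separately, one sees that smooth test functions with bounded support are dense among all test functions.

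\begin{definition}\label{sol}
Data are triples $(F,U_0,b)\in L^2(\Omega_T)\times L^2(\Omega)\times L^2(\Gamma_T)$. A function $U\in L^2(\Omega_T)$ is a solution of \eqref{sys}--\eqref{bc} if $b=B\beta$ for some $\beta\in L^2(\Gamma_T)$ and
\begin{equation}\label{wf}
\int_{\Omega_T}U\cdot\cL_\epsilon^*\Phi=\int_{\Omega_T}F\cdot\Phi+\int_\Omega U_0\cdot\Phi|_{t=0}+\int_{\Gamma_T}\beta\cdot A_1\Phi|_{x_1=0}
\end{equation}
for all test functions, where $\cL_\epsilon^*=-\partial_t-\sum_jA_j\partial_j-Q^T/\epsilon$.
\end{definition}

The choice of $\beta$ is immaterial. For $U\in\cH$, the definition says that \eqref{sys} and \eqref{bc} hold in the usual sense.

\section{Generalized Kreiss conditions}\label{s3}

Let $\zeta=(\xi,\omega,\eta)$ with $\gamma:=\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$. The parameter $\eta$ stands for $1/\epsilon$. Put $G=\eta Q-\xi I-i\sum_{j\ge2}\omega_jA_j$ and
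\[
\cA V=A_1V'-GV,\qquad \cA_*W=-A_1W'-G^*W .
\]
These operators act on $\cD=\{V\in L^2(\R^+):A_1V\in H^1(\R^+)\}$, and their kernels are denoted by $\cS(\zeta)$ and $\cS_*(\zeta)$. For a subspace $X\supset Z$, let $\cD_X=\{V\in\cD:V(0)\in X\}$. Integration by parts gives
\begin{gather}
\langle\cA V,W\rangle-\langle V,\cA_*W\rangle=-W(0)^*A_1V(0),\label{green}\\
2\gamma\|V\|^2+2\sigma\eta\|V^{II}\|^2\le V(0)^*A_1V(0)+2\re\langle\cA V,V\rangle .\label{energy}
\end{gather}
Observe that $\cA_*$ is the operator $\cA$ of the \emph{adjoint system} $(-A_j,Q^T)$ at $(\bar\xi,\omega,\eta)$. This system also satisfies \eqref{normal}, so each statement below has an adjoint version.

\begin{lemma}\label{ode}
The map $V\mapsto(\cA V,R_+^TV(0))$ is a bijection from $\cD$ onto $L^2\times\mathbb C^{n_+}$. If $\cA V=f$ and $R_+^TV(0)=0$, then
\begin{equation}\label{ref}
\gamma\|V\|\le\|f\|,\qquad |A_1V(0)|^2\le C\Big(\frac{\|f^I\|^2}{\gamma}+\frac{\|f^{II}\|^2}{\gamma+\eta}\Big).
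\end{equation}
If $\cA$ is injective on $\cD_X$, then $\codim X\ge n_+$, and in the case of equality $\cA:\cD_X\to L^2$ is bijective.
\end{lemma}

\begin{proof}
We eliminate $R_0^TV$ as in \cite{ZY}. Put $G_{kl}=R_k^TGR_l$. Since $G+G^*<0$, the block $G_{00}$ is invertible. Hence $\cA V=f$ reduces to an ordinary differential system for $R_1^TV$ with an $L^2$ source and the matrix
\[
M(\zeta)=(R_1^TA_1R_1)^{-1}(G_{11}-G_{10}G_{00}^{-1}G_{01}).
\]
An imaginary eigenvalue $i\kappa$ of $M$ would make $G-i\kappa A_1$ singular, although its Hermitian part is negative definite. So there is none, and $\cA:\cD\to L^2$ is onto.

By \eqref{energy}, the form $R_1^TA_1R_1$ is positive definite on the stable subspace of $M$. The same computation on $\R^-$ shows that it is negative definite on the unstable subspace. These subspaces therefore have dimensions $n_+$ and $n_-$, and $V\mapsto R_+^TV(0)$ is an isomorphism on $\cS(\zeta)$. This proves the first and last assertions. Finally, $R_+^TV(0)=0$ implies $V(0)^*A_1V(0)\le-c|A_1V(0)|^2$, and \eqref{ref} follows from \eqref{energy}.
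\end{proof}

Choose $L^2$-orthonormal bases of $\cS(\zeta)$ and $\cS_*(\zeta)$. Let $\Theta(\zeta)$ and $\Psi(\zeta)$ be the $n\times n_+$ and $n\times n_-$ matrices formed by their values at $x_1=0$. They can be computed by linear algebra, because the Gram matrix of a basis of decaying solutions solves a Lyapunov equation. By Lemma \ref{ode}, $R_+^T\Theta$ and $R_-^T\Psi$ are invertible.

\begin{definition}\label{kreiss}
The c-GKC holds if there is a constant $C_K$ such that, for all $\zeta$,
\begin{equation}\label{gkc}
|A_1V(0)|\le C_K|BV(0)|,\qquad V\in\cS(\zeta).
\end{equation}
With $m=\min\{\gamma,\eta\}$, the conditions $(K_1)$ and $(K_0)$ require, for all $\zeta$ with $\eta>0$, that
\begin{gather}
\sqrt m\,|a|\le C|B\Theta a|,\qquad a\in\mathbb C^{n_+},\tag{$K_1$}\\
m\,|(R_+^T\Theta)^{-1}R_+^Th|\le C|\Psi^*A_1h|,\qquad h\in N.\tag{$K_0$}
\end{gather}
\end{definition}

Condition $(K_1)$ says that $\sqrt m\|V\|\le C|BV(0)|$ on $\cS(\zeta)$.

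\begin{remark}
In \cite{ZY} the c-GKC is stated as $|\det(BR_1R_M^S)|\ge c\det(R_M^{S*}R_M^S)^{1/2}$, where the columns of $R_M^S$ are a basis of the stable subspace of $M$. For an orthonormal basis, the singular values of $BR_1R_M^S$ are bounded above. So the determinant is bounded below exactly when the smallest singular value is, and this is \eqref{gkc}. For $r=0$, \eqref{gkc} is the UKC for characteristic problems.
\end{remark}

\begin{lemma}\label{res}
Condition $(K_0)$ is equivalent to each of the estimates
\begin{equation}\label{resolvent}
m\|V\|\le C\|\cA V\|\quad(V\in\cD_N),\qquad\qquad m\|W\|\le C\|\cA_*W\|\quad(W\in\cD_{N_*}).
\end{equation}
Moreover, the c-GKC implies $(K_1)$, $(K_1)$ implies $(K_0)$, and every dissipative $B$ satisfies $(K_0)$.
\end{lemma}

\begin{proof}
Let $V\in\cD_N$, $h=V(0)$ and $f=\cA V$. Write $V=V_1+V_2$ with $R_+^TV_1(0)=0$ and $V_2\in\cS(\zeta)$. Then
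\[
m\|V_1\|\le\|f\|,\qquad \|V_2\|=|(R_+^T\Theta)^{-1}R_+^Th| .
\]
By \eqref{green}, $-\Psi^*A_1h$ is the coordinate vector of the orthogonal projection of $f$ onto $\cS_*(\zeta)$. Hence $(K_0)$ implies the first estimate.

Conversely, given $h\in N$, let $f\in\cS_*(\zeta)$ have the coordinates $-\Psi^*A_1h$, and solve $\cA V=f$ with $R_+^TV(0)=R_+^Th$. Then $\Psi^*A_1(V(0)-h)=0$. Since $\Psi^*A_1R_-$ is invertible, $V(0)-h\in Z$. The first estimate now gives $m\|V_2\|\le C\|f\|$, which is $(K_0)$.

If the second estimate holds, then $\cA_*:\cD_{N_*}\to L^2$ is bijective by Lemma \ref{ode}. For $V\in\cD_N$, solve $\cA_*W=V$. By \eqref{green},
$\|V\|^2=\langle\cA V,W\rangle\le Cm^{-1}\|\cA V\|\|V\|$,
which is the first estimate. The converse is symmetric.

By \eqref{energy}, the c-GKC implies $(K_1)$, and dissipativity implies the first estimate. Finally, $(K_1)$ and \eqref{ref} give $\sqrt m\|V_2\|\le C|BV_1(0)|\le Cm^{-1/2}\|f\|$, and the first estimate follows again.
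\end{proof}

\begin{prop}\label{wp}
(i) Under $(K_0)$, solutions are unique. For data $(F,0,0)$ a solution exists, and $\|U\|\le C\|F\|$.

(ii) Under $(K_1)$, a solution exists for all data, and $\|U\|\le C(\|F\|+\|U_0\|+\|b\|)$.

(iii) Under the c-GKC, the solution is in $C([0,T];L^2(\Omega))$ and
\begin{equation}\label{strong}
\max_{t\le T}\|U(t)\|+\|A_1U|_{x_1=0}\|\le C\big(\|U_0\|+\|b\|+\|F^I\|+\sqrt\epsilon\|F^{II}\|\big).
\end{equation}
If $B$ is dissipative and $b=0$, a solution exists in the same space and satisfies \eqref{strong} without the trace term.
\end{prop}

\begin{proof}
By density it suffices to prove existence and the estimates for data in $C_c^\infty$, which we extend by zero for $t>T$. Assume $(K_0)$. Subtract from the unknown
\[
\chi(x_1)B^+b+\chi(t)\Big(U_0+t\big(Q/\epsilon-\textstyle\sum_jA_j\partial_j\big)U_0\Big).
\]
This leaves zero initial and boundary data and a compactly supported Lipschitz source, again called $F$, that vanishes for $t\le0$. Define the Laplace-Fourier transform of the solution by
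\begin{equation}\label{LF}
\widehat U(\cdot,\omega,\xi)=\cA^{-1}\widehat F(\cdot,\omega,\xi),\qquad \re\xi\ge1,\quad\eta=1/\epsilon .
\end{equation}
Here and below $\cA^{-1}$ is the inverse of $\cA:\cD_N\to L^2$. It is holomorphic in $\xi$, continuous in $\omega$, and uniformly bounded on $L^2$ by \eqref{resolvent}. By the Paley-Wiener and Plancherel theorems, $U=0$ for $t<0$, $\|e^{-t}U\|\le C\|e^{-t}F\|$, and the same bound holds for first tangential derivatives. The equation then gives $U\in\cH$.

The same construction for the adjoint system, with time reversed, solves $\cL_\epsilon^*\Phi=g$ by a test function for every $g\in C_c^\infty(\Omega_T)$. This gives uniqueness and proves (i).

Return to the original data and their solution $U$. Every solution in $\cH$ satisfies
\begin{equation}\label{en2}
\frac d{dt}\|U(t)\|^2+\frac{2\sigma}\epsilon\|v(t)\|^2\le\int_{x_1=0}U^TA_1U\,d\hat x+2\int_\Omega F\cdot U\,dx .
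\end{equation}
This proves the assertion on dissipative conditions. Let $U_1$ be the solution with data $(F,U_0,0)$ for the dissipative boundary matrix $R_+^T$. By \eqref{en2},
\[
\|e^{-t}U_1\|+\|e^{-t}A_1U_1|_{x_1=0}\|\le C(\|U_0\|+\|F^I\|+\sqrt\epsilon\|F^{II}\|).
\]
The transform of $U_2=U-U_1$ lies in $\cS(\zeta)$, and $BU_2=b-BU_1$ on the boundary. Apply Plancherel's theorem on $\re\xi=1$. Then $C\|e^{-t}(b-BU_1|_{x_1=0})\|$ bounds $\|e^{-t}U_2\|$ under $(K_1)$, and it bounds $\|e^{-t}A_1U_2|_{x_1=0}\|$ under the c-GKC. This proves (ii) and the trace estimate in (iii). The rest of \eqref{strong} follows from \eqref{en2}.
\end{proof}

\begin{remark}\label{diff}
In case (iii), suppose that the data are in $H^1$ and $BU_0|_{x_1=0}=b|_{t=0}$. Then each first tangential derivative of $U$ is the solution for the differentiated data, the initial value of $U_t$ being computed from \eqref{sys}. For $\partial_j$ this follows by difference quotients. For $\partial_t$, integrate the solution for the differentiated data in time, add $U_0$, and use uniqueness.
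\end{remark}

\section{Reduced boundary conditions}\label{s4}

\subsection{Boundary-layer equations}

Layers of width $\epsilon$ are governed by
\begin{equation}\label{layer}
A_1V'(y)=QV(y),\qquad y=x_1/\epsilon\ge0 .
\end{equation}
Let $Y_f$ be the space of initial values of its smooth, exponentially decaying solutions. We define the \emph{boundary-layer space} by
\[
Y=Y_f+E_0+Z .
\]
Let $Y_*$ be the corresponding space for the adjoint system. Part (ii) of the next proposition is the duality on which this section rests. Part (i) extends \cite[Proposition 3.3]{ZY2}, where $A_1$ is invertible and $S$ is symmetric.

\begin{prop}\label{dual}
(i) Let $k=n_+-n_{1+}-p$. There are a real $n\times k$ matrix $K$ of rank $k$ and a real stable $k\times k$ matrix $\Lambda$ such that
\[
A_1K\Lambda=QK,\qquad Y=\ran K\oplus(E_0+Z).
\]
In particular, $\dim Y=n_0+n_+-n_{1+}$.

(ii) $Y_*=(E+Y)^\dagger$ and $Y=(E+Y_*)^\dagger$.
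\end{prop}

\begin{proof}
Put $J=E_0+Z$ and $X=\ran A_{11}\times\{0\}$. The form $A_1$ is nondegenerate on $X$ with $n_{1+}$ positive squares. Hence it is nondegenerate on $X^\dagger/Z$ with $n_+-n_{1+}$ positive squares. In this quotient, $J/Z$ is a $p$-dimensional subspace on which the form vanishes, and its orthogonal is $E^\dagger/Z$. Consequently $J$ is the null space of the form on $E^\dagger$, and the induced form on $E^\dagger/J$ has $k$ positive squares.

Since $E^\dagger\cap E=E_0$, we have $V^TQV<0$ for nonzero $V\in E^\dagger\cap E_0^\perp$. As $QV\perp E_0$ for all $V$, it follows that
\[
\{V\in E^\dagger\cap E_0^\perp:\ QV\perp J\}
\]
is a complement of $J$ in $E^\dagger$. Let the columns of $K_1$ be a basis of this complement, and set
\[
H=K_1^TA_1K_1,\qquad \Lambda_1=H^{-1}K_1^TQK_1 .
\]
Then $H\Lambda_1+\Lambda_1^TH<0$. By the inertia theorem \cite{OS}, this inequality implies that $\Lambda_1$ has no eigenvalue on the imaginary axis and has as many stable eigenvalues as $H$ has positive ones, namely $k$.

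The columns of $A_1K_1\Lambda_1-QK_1$ are perpendicular to $\ran K_1$ and to $J$, so they lie in $(E^\dagger)^\perp=A_1E$. They are also perpendicular to $E$. Hence this matrix equals $A_1K_0$, where the columns of $K_0$ lie in $E\cap E^\dagger=E_0$. The matrix $K_2=K_1-K_0\Lambda_1^{-1}$ therefore satisfies $A_1K_2\Lambda_1=QK_2$. Restricting to the stable subspace of $\Lambda_1$, we obtain $K$ and $\Lambda$ with $\ran K\cap J=\{0\}$. The functions $Ke^{\Lambda y}w$ solve \eqref{layer}, so $\ran K\oplus J\subset Y$.

Conversely, let $V$ be a decaying solution of \eqref{layer}. The first block of $A_1V$ is constant, hence zero, so $V(0)\in E^\dagger$. Also $V(0)^TA_1V(0)=-2\int_0^\infty V^TQV\,dy\ge0$. Thus the form is nonnegative on the subspace $Y/J$ of $E^\dagger/J$, and $\dim Y/J\le k$. This proves (i).

If $V$ and $W$ are decaying solutions of \eqref{layer} and of $-A_1W'=Q^TW$, then $(W^TA_1V)'=0$, so $W(0)^TA_1V(0)=0$. Together with $Y,Y_*\subset E^\dagger\subset J^\dagger$, this gives $Y_*\subset(E+Y)^\dagger$. Since $E\cap Y=E_0$, we have $\dim(E+Y)=n_0+n_++n_{1-}$. By \eqref{dagger} and the adjoint version of (i),
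\[
\dim(E+Y)^\dagger=n_0+n_--n_{1-}=\dim Y_* .
\]
This proves the first identity in (ii). The second is its adjoint version.
\end{proof}

\subsection{Correction terms}

Put $\delta=\sqrt\epsilon$. For $g\in C_c^\infty([0,\infty))$ and $\pi\in E_0$, define
\[
\cP_\epsilon[g]\pi=g(x_1/\delta)\,\pi+\delta g'(x_1/\delta)\,Q^+A_1\pi .
\]
Since $Q\pi=0$ and $QQ^+A_1\pi=A_1\pi$, we have
\begin{equation}\label{Pid}
(A_1\partial_1-Q/\epsilon)\,\cP_\epsilon[g]\pi=g''(x_1/\delta)\,A_1Q^+A_1\pi .
\end{equation}
Each $\ell\in Y$ has a unique decomposition
\begin{equation}\label{dec}
\ell\equiv Kw+\pi\pmod Z,\qquad \pi\in E_0,\quad\pi\perp E_0\cap Z .
\end{equation}
We set
\[
\cK_\epsilon\ell=Ke^{\Lambda x_1/\epsilon}w+\cP_\epsilon[\chi]\pi,\qquad
\theta=\begin{cases}1/2,&p=0,\\ 1/4,&p>0.\end{cases}
\]
If $p=0$, then $\pi=0$. In all cases, with norms in $L^2(\R^+)$,
\begin{equation}\label{corr}
(\cK_\epsilon\ell)(0)\equiv\ell\pmod Z,\qquad
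\|\cK_\epsilon\ell\|+\|(A_1\partial_1-Q/\epsilon)\cK_\epsilon\ell\|\le C\epsilon^\theta|\ell| .
\end{equation}
The operators for the adjoint system are denoted by $\cP_{*\epsilon}$ and $\cK_{*\epsilon}$.

\begin{lemma}\label{limit}
Fix $(\xi,\omega)$, $\bar V\in\bar\cS(\xi,\omega)$ and $\ell\in Y$. There are $V_\eta\in\cS(\xi,\omega,\eta)$ such that
\[
A_1V_\eta(0)\to A_1\big((\bar V(0),0)+\ell\big)\qquad\text{as }\eta\to\infty .
\]
\end{lemma}

\begin{proof}
The function $\bar V$ and its derivative decay exponentially. Put $\widetilde V=(\bar V,0)+\cK_{1/\eta}\ell$ and $f=\cA\widetilde V$. By \eqref{corr}, $\|f^I\|\to0$ and $\|f^{II}\|$ stays bounded. Solve $\cA V_1=f$ with $R_+^TV_1(0)=0$. Then $A_1V_1(0)\to0$ by \eqref{ref}, and we take $V_\eta=\widetilde V-V_1$.
\end{proof}

\subsection{Reduced boundary conditions}

Let $B_o$ be a real matrix with orthonormal rows and $\ker B_o=BY$. Then \eqref{rbc0} reads
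\begin{equation}\label{rbc}
\bar B\bar u(0,\hat x,t)=B_ob(\hat x,t),\qquad \bar B:=B_oB_u .
\end{equation}
Because $E_0\subset Y$, we always have $\bar B\Pi_0=0$. Under the hypotheses of \cite{ZY}, the matrix $B_o$ constructed there also has kernel $B(E_0+Y_f)$, so the two rBCs agree.

Set $\bar N=\ker\bar B=\{u:(u,0)\in N+Y\}$. The adjoint of the reduced condition is the reduction of the adjoint condition:
\begin{equation}\label{commute}
\bar N_*:=(A_{11}\bar N)^\perp=\{\varphi:(\varphi,0)\in N_*+Y_*\}.
\end{equation}
Indeed, $N_*+Y_*=(N\cap(E+Y))^\dagger$ by Proposition \ref{dual} and \eqref{dagger}. So $(\varphi,0)$ belongs to this space if and only if $(\varphi,0)\cdot A_1((u,0)+\ell)=0$ whenever $\ell\in Y$ and $(u,0)+\ell\in N$. Since $Y\subset E^\dagger$, this product equals $\varphi\cdot A_{11}u$, and $u$ ranges over $\bar N$.

Solutions of \eqref{equi}, \eqref{rbc} are understood as in Definition \ref{sol}.

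\begin{theorem}\label{weak}
Fix data $(F,U_0,b)$. Suppose that, along a sequence $\epsilon\to0$, solutions $U^\epsilon$ of \eqref{sys}--\eqref{bc} converge weakly in $L^2(\Omega_T)$ to $(\bar u,\bar v)$. Then $\bar v=0$, $b\in B(E+Y)$ almost everywhere, and $\bar u$ solves \eqref{equi}, \eqref{rbc}.
\end{theorem}

\begin{proof}
Multiplying \eqref{sys} by $\epsilon$ and passing to the limit gives $\bar v=0$. Let $\varphi(x,t)\in\R^{n-r}$ and $\ell(\hat x,t)\in Y_*$ be smooth with bounded support, vanish at $t=T$, and satisfy $(\varphi,0)+\ell\in N_*$ at $x_1=0$. Then $\Phi_\epsilon=(\varphi,0)+\cK_{*\epsilon}\ell$ is a test function. By \eqref{corr}, $\cL_\epsilon^*\Phi_\epsilon$ converges strongly in $L^2$ to a function whose first block is $\bar\cL^*\varphi$. Thus \eqref{wf} yields
\begin{equation}\label{wlim}
\int_{\Omega_T}\bar u\cdot\bar\cL^*\varphi=\int_{\Omega_T}F^I\cdot\varphi+\int_\Omega u_0\cdot\varphi|_{t=0}+\int_{\Gamma_T}\beta\cdot A_1\big((\varphi,0)+\ell\big).
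\end{equation}
Taking $\varphi=0$, we find that $\beta\in(N_*\cap Y_*)^\dagger=N+E+Y$ almost everywhere. Hence $b\in B(E+Y)$, and we may choose $\beta=(\bar\beta,0)+\beta_Y$ with $L^2$ functions $\bar\beta$ and $\beta_Y\in Y$. Then $\bar B\bar\beta=B_ob$. By Proposition \ref{dual}(ii), the last integrand in \eqref{wlim} equals $\bar\beta\cdot A_{11}\varphi$.

By \eqref{commute}, every smooth test function $\varphi$ of the reduced problem with bounded support admits a suitable $\ell$, depending linearly on $\varphi|_{x_1=0}$. So \eqref{wlim} is the weak form of \eqref{equi}, \eqref{rbc}.
\end{proof}

We now show that the reduced problem is well posed.

\begin{theorem}\label{main}
(i) Assume $(K_0)$. Then $\operatorname{rank}\bar B=n_{1+}$, the operator $\bar\cA:\bar\cD_{\bar N}\to L^2$ is bijective with $\|\bar\cA^{-1}\|\le C/\gamma$, and the reduced problem has at most one solution. For fixed $(\xi,\omega)$ and $f\in L^2(\R^+)$,
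\begin{equation}\label{rconv}
\cA^{-1}f\to(\bar\cA^{-1}f^I,0)\quad\text{in }L^2(\R^+)\text{ as }\eta\to\infty .
\end{equation}

(ii) Assume the c-GKC. Then $N\cap Y=Z$, $B_o$ is an $n_{1+}\times n_+$ matrix, $\bar B\Pi_0=0$, and \eqref{rbc} satisfies the UKC with the constant of \eqref{gkc}:
\[
|A_{11}\bar V(0)|\le C_K|\bar B\bar V(0)|,\qquad \bar V\in\bar\cS(\xi,\omega).
\]
\end{theorem}

\begin{proof}
(i) The argument is of Trotter-Kato type. For $\eta=1/\epsilon\ge\gamma$ we have $\|\cA^{-1}\|\le C/\gamma$. If $\psi\in C_c^\infty(0,\infty)$, then $\cA(0,\epsilon\psi)\to(0,-S\psi)$. By density, $\cA^{-1}(0,g)\to0$ for all $g\in L^2$.

Next let $\bar V\in H^1(\R^+)$ with $\bar V(0)\in\bar N$, and choose $\ell\in Y$ with $(\bar V(0),0)+\ell\in N$. The function $(\bar V,0)+\cK_\epsilon\ell$ lies in $\cD_N$. By \eqref{corr}, it tends to $(\bar V,0)$, and its image under $\cA$ tends to $(\bar\cA\bar V,g)$ for some $g\in L^2$. Therefore
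\begin{equation}\label{core}
\cA^{-1}(\bar\cA\bar V,0)\to(\bar V,0),\qquad \gamma\|\bar V\|\le C\|\bar\cA\bar V\| .
\end{equation}
Approximating $\Pi_0\bar V$ in $L^2$ by smooth functions extends \eqref{core} to all of $\bar\cD_{\bar N}$.

Lemma \ref{ode} now gives $\codim\bar N\ge n_{1+}$. By Lemma \ref{res} and \eqref{commute}, the same argument for the adjoint system gives $\codim\bar N_*\ge n_{1-}$. The two codimensions add up to $n_{1+}+n_{1-}$ by \eqref{dagger}, so equality holds in both. Hence $\bar\cA$ is bijective, and \eqref{rconv} follows from \eqref{core}. Uniqueness follows from Proposition \ref{wp}(i).

(ii) Apply \eqref{gkc} to the functions $V_\eta$ of Lemma \ref{limit}. In the limit,
\begin{equation}\label{gkclim}
\big|A_1\big((\bar V(0),0)+\ell\big)\big|\le C_K|B_u\bar V(0)+B\ell|,\qquad\ell\in Y .
\end{equation}
For $\bar V=0$ this gives $N\cap Y=Z$. Thus $\dim BY=n_+-n_{1+}$, and $B_o$ has $n_{1+}$ rows. The first block of the vector on the left of \eqref{gkclim} is $A_{11}\bar V(0)$, because $Y\subset E^\dagger$. The minimum of the right side over $\ell$ is $C_K|B_oB_u\bar V(0)|$. This gives the UKC.
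\end{proof}

\section{Validity}\label{s5}

\subsection{Existence of the relaxation limit}

We say that the problem is \emph{stable} for given data if it has solutions $U^\epsilon$ for all small $\epsilon$ with $\limsup_{\epsilon\to0}\|U^\epsilon\|<\infty$. We say that it is \emph{convergent} for these data if it has a unique solution $U^\epsilon$ for each $\epsilon\le1$, the reduced problem \eqref{equi}, \eqref{rbc} has a unique solution $\bar u$, and $U^\epsilon\to(\bar u,0)$ in $L^2(\Omega_T)$.

\begin{theorem}\label{iff}
Under the assumptions of Section \ref{s2}, the following hold.

(i) Stability for all data, convergence for all data, and $(K_1)$ are equivalent.

(ii) Stability for all data $(F,0,0)$, convergence for all such data, and $(K_0)$ are equivalent.

(iii) Assume $(K_0)$. Let $F\in L^2(\Omega_T)$, $U_0\in H_0^1(\Omega)$ and $b\in H^1(\Gamma_T)$ with $b|_{t=0}=0$. If $b\in B(E+Y)$ almost everywhere, the problem is convergent. Otherwise the solutions exist and $\|U^\epsilon\|\to\infty$.
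\end{theorem}

\begin{proof}
\emph{Sufficiency.} Under $(K_0)$, any $L^2$ limit is identified by Theorems \ref{weak} and \ref{main}(i), so we need only show that a limit exists. For data $(F,0,0)$, formula \eqref{LF} extends to all $F\in L^2$ by continuity. Convergence follows from \eqref{rconv}, dominated convergence on $\re\xi=1$, and Plancherel's theorem.

For (iii), suppose first that $b=B(e+\ell)$, where $e\in E$ and $\ell\in Y$ are chosen as linear functions of $b$. The function
\[
\widetilde U_\epsilon=e^{Qt/\epsilon}U_0+\chi(x_1)e+\cK_\epsilon\ell
\]
belongs to $\cH$ and satisfies \eqref{bc}. Both $\widetilde U_\epsilon$ and $\cL_\epsilon\widetilde U_\epsilon$ converge in $L^2(\Omega_T)$. Hence the solutions with data $(F-\cL_\epsilon\widetilde U_\epsilon,0,0)$ converge, by the previous paragraph and Proposition \ref{wp}(i). Adding $\widetilde U_\epsilon$ proves the first claim. For other $b$, existence follows by subtracting $U_0+\chi(x_1)B^+b$, and Theorem \ref{weak} shows that no sequence $U^\epsilon$ with $\epsilon\to0$ is bounded.

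Under $(K_1)$, the solution operators are uniformly bounded by Proposition \ref{wp}(ii). So (iii) forces
\begin{equation}\label{onto}
B(E+Y)=\R^{n_+}
\end{equation}
and gives convergence for a dense set of data. Convergence for all data follows.

\emph{Necessity.} Convergence implies stability. Assume stability for all data and put $\iota=1$, or assume it for all data $(F,0,0)$ and put $\iota=0$. We claim that, for some $C_0$, all $\epsilon\le1/C_0$ and all test functions,
\begin{equation}\label{adj}
\|\Phi\|+\iota\|A_1\Phi|_{x_1=0}\|\le C_0\|\cL_\epsilon^*\Phi\| .
\end{equation}
Otherwise there are $\epsilon_j\to0$ and $\Phi_j$ with $\|\cL_{\epsilon_j}^*\Phi_j\|\le1$ for which the left side is unbounded. By \eqref{wf} and stability, $(\Phi_j,\iota A_1\Phi_j|_{x_1=0})$ has bounded pairing with each $(F,\beta)$. This contradicts the uniform boundedness principle.

Let $W\in\cD_{N_*}$ and $\eta=1/\epsilon\ge C_0$. Apply \eqref{adj} to
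\[
\Phi=\min\{2s/T,1\}\,e^{\bar\xi s}\,e^{i\omega\cdot\hat x}g(\hat x)\,W(x_1),\qquad s=T-t,
\]
where $\|g\|=1$ and $\|\nabla g\|\to0$. (The factor depending on $\hat x$ is absent if $d=1$.) After division by $(\int_{T/2}^Te^{2\gamma s}ds)^{1/2}$, we obtain
\[
\|W\|+\iota|A_1W(0)|\le C\big(\|\cA_*W\|+e^{-\gamma T/2}\|W\|\big).
\]
Hence there is an $m_0$ such that
\begin{equation}\label{adj2}
\|W\|+\iota|A_1W(0)|\le C\|\cA_*W\|\qquad\text{whenever }m\ge m_0 .
\end{equation}
For general $\zeta$, use \eqref{adj2} at $\lambda\zeta$ for $W(\lambda x_1)$, with $\lambda=m_0/m$. This gives the second estimate in \eqref{resolvent}, hence $(K_0)$.

Now let $\iota=1$, $m\ge m_0$ and $V\in\cS(\zeta)$. Solve $\cA_*W=V$ in $\cD_{N_*}$. Since $V(0)-B^+BV(0)\in N$, \eqref{green} and \eqref{adj2} give
\[
\|V\|^2=W(0)^*A_1B^+BV(0)\le C\|V\|\,|BV(0)| .
\]
The same scaling turns this into $(K_1)$.
\end{proof}

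\begin{theorem}\label{unif}
Assume either the c-GKC, or that $B$ is dissipative and $b=0$. Then, for all such $L^2$ data,
\[
\max_{t\le T}\big\|U^\epsilon(t)-\big(\bar u(t),e^{St/\epsilon}v_0\big)\big\|\to0\qquad\text{as }\epsilon\to0 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{wp}(iii) and Theorem \ref{weak}, it suffices to show that $U^\epsilon-(0,e^{St/\epsilon}v_0)$ converges in $C([0,T];L^2)$ for data in $C_c^\infty$. If only $v_0$ is nonzero, this difference has zero initial and boundary data and a source of norm $O(\sqrt\epsilon)$, so it tends to zero. If $v_0=0$, then by Remark \ref{diff} the function $U^\epsilon_t$ is a solution with data independent of $\epsilon$. So the $U^\epsilon$ are uniformly Lipschitz from $[0,T]$ to $L^2(\Omega)$. They converge in $L^2(\Omega_T)$ by Theorem \ref{iff}, and therefore uniformly in $t$.
\end{proof}

\subsection{Error estimates}

In this subsection we assume the c-GKC and take $F=0$. Put
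\[
D_s=\|U_0\|_{H^s(\Omega)}+\|b\|_{H^s(\Gamma_T)},\qquad \cT=\partial_t+\Pi_0\cC\Pi_0,\qquad D=-\Pi_0A_{12}S^{-1}A_{12}^T\Pi_0 .
\]
The layer of width $\sqrt\epsilon$ is the function $\mu(z,\hat x,t)\in\ker A_{11}$ which solves
\begin{equation}\label{par}
\cT\mu=D\mu_{zz}\quad(z>0),\qquad A_{12}^T\mu|_{z=0}=A_{12}^T\rho,\qquad\mu|_{t=0}=0 .
\end{equation}
Here $\rho\in\ker A_{11}$ is obtained from
\begin{equation}\label{match}
b-B_u\bar u|_{x_1=0}=BKw+B_u\rho .
\end{equation}
This equation is solvable by \eqref{rbc}, and it determines $w$ and $A_{12}^T\rho$ because $N\cap Y=Z$. Without the Shizuta-Kawashima-like condition, \eqref{par} is only degenerate parabolic.

\begin{theorem}\label{rate}
(i) If $D_1<\infty$ and $\bar Bu_0=B_ob$ at $x_1=t=0$, then
\[
\max_{t\le T}\big\|U^\epsilon(t)-\big(\bar u(t),e^{St/\epsilon}v_0\big)\big\|\le C\epsilon^\theta D_1,
\]
where $\theta=1/2$ if $p=0$ and $\theta=1/4$ if $p>0$.

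(ii) Let $D_2<\infty$, and let $B_uu_0=b$ and $-\bar B(A_{11}\partial_1+\cC)u_0=B_ob_t$ at $x_1=t=0$. Then $\bar u\in H^1(\Omega_T)$, problem \eqref{par} has a unique variational solution, and
\[
\max_{t\le T}\big\|U^\epsilon(t)-\big(\bar u(t)+\mu(x_1/\sqrt\epsilon,\hat x,t),\,e^{St/\epsilon}v_0\big)\big\|\le C\epsilon^{1/2}D_2 .
\]

(iii) If $Y\neq Z$, that is, if $n_+>n_{1+}$, the exponent in (i) is optimal. More precisely, for $U_0=0$ and some $b\in C_c^\infty(\Gamma_T)$, we have $\bar u=0$ and $\|U^\epsilon\|\ge c\epsilon^\theta$.
\end{theorem}

\begin{proof}
\emph{Step 1: the outer solution.} The function $(0,e^{St/\epsilon}v_0)$ produces a source and a boundary value of norm at most $C\delta D_1$. By \eqref{strong} and linearity we may assume $v_0=0$. Let $s=1$ in case (i) and $s=2$ in case (ii), and normalize $D_s=1$.

By Theorem \ref{main}(ii), Proposition \ref{wp}(iii) and Remark \ref{diff} apply to the reduced problem. Using also \eqref{equi} to express $A_{11}\partial_1\bar u$, we get
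\begin{equation}\label{reg}
\sum_{|\alpha|\le s}\big(\|\partial^\alpha\bar u\|+\|\partial^\alpha\Pi_1\bar u|_{x_1=0}\|\big)+\sum_{|\alpha|\le s-1}\|\partial^\alpha\partial_1\Pi_1\bar u\|\le C .
\end{equation}
By \eqref{rbc}, a fixed right inverse of $B:Y\to BY$ gives an $\ell\in H^s(\Gamma_T;Y)$, of norm at most $C$, with $B\ell=b-B_u\Pi_1\bar u|_{x_1=0}$.

Suppose that $p=0$, so that $A_{12}^T\Pi_0=0$ and $B_u\Pi_0=0$. Then $U_\epsilon=(\bar u,0)+\cK_\epsilon\ell$ belongs to $\cH$ and satisfies the boundary condition. By \eqref{corr} and \eqref{reg}, the two blocks of $\cL_\epsilon U_\epsilon$ have norms $O(\delta)$ and $O(1)$, and $\max_t\|\cK_\epsilon\ell\|\le C\delta$. Now \eqref{strong}, applied to $U^\epsilon-U_\epsilon$, proves (i) for $p=0$.

\emph{Step 2: the characteristic components.} For the remaining cases, split the data by the Fourier transform in $\hat x$ at $|\omega|=\delta^{-1/2}$. The splitting commutes with all our constructions and preserves compatibility. The high-frequency part has $D_0\le C\delta^{s/2}$. By \eqref{strong}, its contributions to $U^\epsilon$ and $\bar u$ are within the claimed bounds. Its contribution to $\mu$ is treated in Step 4. On the low-frequency part, each derivative in $\hat x$ costs at most a factor $\delta^{-1/2}$.

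The component $\Pi_0\bar u$ solves
\begin{equation}\label{char}
\cT\Pi_0\bar u=-\Pi_0\cC\Pi_1\bar u ,
\end{equation}
a symmetric hyperbolic system in $(\hat x,t)$ in which $x_1$ is a parameter. With the notation $[g]=\|g|_{t=0}\|+\|\cT g\|$, its energy estimate reads $\max_t\|g(t)\|\le C[g]$. We apply this to the $x_1$-derivative of \eqref{char}, and we restrict \eqref{char} to $x_1=0$. For $q=\Pi_0\bar u|_{x_1=0}$, \eqref{reg} then gives
\begin{align}
\delta^{1/2}\|\partial_1\bar u\|+[q]&\le C&&(s=1,\ \text{low frequencies}),\label{q1}\\
\|\partial_1\bar u\|+\sum_{|\alpha|\le1}[\partial^\alpha q]&\le C&&(s=2,\ \text{all frequencies}).\label{q2}
\end{align}

\emph{Step 3: proof of (i) for $p>0$.} For low-frequency data, \eqref{q1} yields $\|\partial^\alpha q\|\le C\delta^{-1/2}$ and $\|\partial^\alpha\cC q\|\le C\delta^{-1}$ for $|\alpha|=1$. With $z=x_1/\delta$, put
\[
U_\epsilon=(\bar u,0)+\cK_\epsilon\ell+R,\qquad R=-\cP_\epsilon[\chi](q,0)+\delta\chi_1(z)\big(A_{11}^+\cC q,0\big).
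\]
Then $U_\epsilon\in\cH$ and $BU_\epsilon=b$ on the boundary. Passing from the variable $z$ to $x_1$ multiplies $L^2$ norms by $\delta^{1/2}$, so $\max_t\|U_\epsilon-(\bar u,0)\|\le C\delta^{1/2}$.

In $\cL_\epsilon R$, the term coming from \eqref{Pid} has norm $O(\delta^{1/2})$. So have the tangential derivatives of the two parts of $R$ that carry a factor $\delta$. The remaining terms have the first block
\[
\chi(z)\big(-q_t-\cC q+\Pi_1\cC q\big)=-\chi(z)\,\cT q ,
\]
of norm $O(\delta^{1/2})$. Their second block is $\chi(z)$ times first derivatives of $q$, and has norm $O(1)$. Moreover, $\cL_\epsilon(\bar u,0)$ has zero first block and a second block of norm $O(\delta^{-1/2})$. With \eqref{corr} we conclude that
\[
\|(\cL_\epsilon U_\epsilon)^I\|+\delta\|(\cL_\epsilon U_\epsilon)^{II}\|\le C\delta^{1/2},
\]
and (i) follows from \eqref{strong}.

\emph{Step 4: the degenerate parabolic layer.} Let $s=2$. Decompose $\ell$ as in \eqref{dec} and put $(\rho,0)=\pi-(q,0)$. Then \eqref{match} holds, and $[\partial^\alpha\rho]\le C$ for $|\alpha|\le1$. The compatibility condition $B_uu_0=b$ gives $A_{12}^T\rho|_{t=0}=0$.

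For $a\in\ker A_{11}$ we have $\re(a^*Da)\ge c|A_{12}^Ta|^2$. In particular $Da=0$ implies $A_{12}^Ta=0$, so $|A_{12}^Ta|\le C|Da|$. After a Fourier transform in $\hat x$, the spatial part of \eqref{par} thus defines a bounded form satisfying G\aa rding's inequality on
\[
\{\phi\in L^2(\R^+;\ker A_{11}):A_{12}^T\phi\in H_0^1\}.
\]
By Lions' theorem \cite[Chapter 3]{LM}, the evolution equation of such a form has a unique variational solution for $L^2$ initial values and sources, and the energy identity holds. We apply this to $\mu-\chi(z)\rho$, whose initial value is $-\chi\rho|_{t=0}$ and whose source is $\chi''D\rho-\chi\cT\rho$. As $\cC$ is skew-symmetric, the energy estimate is uniform in $\omega$, and
\begin{equation}\label{mu}
\max_t\|\mu(t)\|+\|A_{12}^T\mu_z\|\le C[\rho].
\end{equation}
The same estimate holds for $\partial^\alpha\mu$ and $\partial^\alpha\rho$ with $|\alpha|=1$, by the argument of Remark \ref{diff}. For the time derivative this uses $A_{12}^T\rho|_{t=0}=0$. The equation then bounds $\|D\mu_{zz}\|$, hence $\|A_{12}^T\mu_{zz}\|$.

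The high-frequency part of the data has $[\rho]\le C\delta^{1/2}$. By \eqref{mu}, it contributes $O(\delta)$ to $\mu(x_1/\delta,\hat x,t)$. So we may again restrict attention to low frequencies.

\emph{Step 5: proof of (ii).} We use the expansion of \cite{ZY2,ZY}. Let $\lambda$ solve $\cT\lambda=D\mu_z$ with $\lambda|_{t=0}=0$. Then $\lambda_z=\mu$ by uniqueness for $\cT$, and $\|\partial^\alpha\lambda\|\le C$ for $|\alpha|\le1$. Define $V_2=(\mu_2,\nu_2)$ by
\[
\nu_2=S^{-1}A_{12}^T\mu_z,\qquad \mu_2=-A_{11}^+\big(A_{12}\nu_2+\cC\lambda\big).
\]
In the variables $(z,\hat x,t)$, Step 4 gives $\|V_2\|+\|\partial_zV_2\|\le C$ and $\|\partial^\alpha V_2\|\le C\delta^{-1/2}$ for $|\alpha|=1$. Consequently $\|V_2|_{z=0}\|\le C$ and $\max_t\|V_2(t)\|\le C\delta^{-1/2}$. Put
\[
U_\epsilon=(\bar u,0)+Ke^{\Lambda x_1/\epsilon}w+\big((\mu,0)+\delta V_2\big)\big|_{z=x_1/\delta}\in\cH .
\]
Then $\|BU_\epsilon|_{x_1=0}-b\|\le C\delta$, and $U_\epsilon$ differs from $(\bar u+\mu,0)$ by $O(\delta)$ in $C([0,T];L^2(\Omega))$.

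Consider $\cL_\epsilon((\mu,0)+\delta V_2)$. The terms with the factor $\delta^{-1}$ cancel by the choice of $\nu_2$. The terms with the factor $\delta$ have norm $O(\delta\cdot\delta^{1/2}\cdot\delta^{-1/2})$. The other terms have a bounded second block, and their first block is
\[
\mu_t+\cC\mu+A_{11}\partial_z\mu_2+A_{12}\partial_z\nu_2=\cT\mu+\Pi_0A_{12}\partial_z\nu_2=\cT\mu-D\mu_{zz}=0 .
\]
The term containing $w$ has a residual of norm $O(\delta)$. By \eqref{q2}, $\cL_\epsilon(\bar u,0)$ is bounded, and its first block is zero. Now \eqref{strong} proves (ii).

\emph{Step 6: proof of (iii).} Take $0\ne\psi\in C_c^\infty(\Gamma_T)$, a vector $\ell\in Y\setminus Z$, and $b=\psi B\ell$. Then $B_ob=0$, so $\bar u=0$. Suppose that we have test functions with boundary value $\psi h$ modulo $Z$, where $h$ is a fixed vector, such that
\[
\ell\cdot A_1h\ne0,\qquad\|\cL_\epsilon^*\Phi_\epsilon\|\le C\epsilon^{-\theta}.
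\]
Then \eqref{wf} gives $|\ell\cdot A_1h|\,\|\psi\|^2\le C\epsilon^{-\theta}\|U^\epsilon\|$, which is the claim.

If $p=0$, note that $\ell\notin N=N_*^\dagger$. So there is an $h\in N_*$ with $\ell\cdot A_1h\ne0$, and we take $\Phi_\epsilon=\psi\chi(x_1/\epsilon)h$.

If $p>0$, choose $\ell\in E_0\setminus Z$ and put $h_0=-(Q^T)^+A_1\ell$. Then $\ell\cdot A_1h_0>0$ by \eqref{normal}. Since $N_*+E+Y_*=(N\cap Y)^\dagger=\R^n$, there are $e\in E$ and $\ell_*\in Y_*$ with $h=h_0+e+\ell_*\in N_*$. Proposition \ref{dual}(ii) shows that $\ell\cdot A_1h=\ell\cdot A_1h_0$. By the adjoint versions of \eqref{Pid} and \eqref{corr},
\[
\Phi_\epsilon=\psi\big(\delta^{-1}\cP_{*\epsilon}[\chi_1]\ell+\chi(x_1)e+\cK_{*\epsilon}\ell_*\big)
\]
has the required properties.
\end{proof}

\subsection{Necessity of the assumptions}

By Theorem \ref{iff}, asking whether the c-GKC is necessary for the relaxation limit amounts to comparing it with $(K_1)$.

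\begin{prop}\label{oned}
For $d=1$, condition $(K_1)$ is equivalent to the c-GKC. For $d=2$, it does not imply the c-GKC, nor even the UKC.
\end{prop}

\begin{proof}
Let $d=1$ and assume $(K_1)$. By scaling, the stable subspace $\Sigma(s)$ of $M$ depends only on $s=\xi/\eta$ when $\eta>0$. For $\eta=1$ the matrix $M$ is rational in $s$, so the ratios of the Pl\"ucker coordinates of $\Sigma(s)$ are algebraic functions. By their Puiseux expansions, $\Sigma$ extends continuously to the compact set $\{\re s\ge0\}\cup\{\infty\}$. Since
\begin{equation}\label{large}
M=-s(R_1^TA_1R_1)^{-1}+O(1)\qquad(\eta=1,\ |s|\to\infty),
\end{equation}
$\Sigma(\infty)$ is the stable subspace for $\eta=0$. It suffices to show that $BR_1$ is injective on every $\Sigma(s)$. For $\re s>0$ this is immediate from $(K_1)$.

\emph{The point $s=\infty$.} For $s=1+i\tau$ and $\eta=1$, the Hermitian part of $M$ is bounded by \eqref{large}. Hence $|R_1^TV(0)|\le C\|V\|\le C|BV(0)|$ on $\cS$. Let $\tau\to\infty$.

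\emph{The points $s=i\tau\ne0$.} Let $X$ be the span of the eigenvectors of $A_1$ that lie in $E$. Both $X$ and $X^\perp$ are invariant under $A_1$ and $Q$, so the system splits. The part of $\Sigma$ coming from $X$ is constant. On $X^\perp$, the matrix $Q-i\tau-i\kappa A_1$ is invertible for real $\kappa$, because a null vector would lie in $E$ and be an eigenvector of $A_1$. Likewise $G_{00}a=0$ forces $R_0a\in E$ and then $\tau a=0$. Thus $M$ and $\Sigma$ are holomorphic near $i\tau$. If $BR_1$ had a null vector in $\Sigma(i\tau)$, then for $s=\gamma+i\tau$ and small $\gamma$ there would be $V\in\cS$ with $\|V\|\ge c$ and $|BV(0)|\le C\gamma$. This contradicts $(K_1)$.

\emph{The point $s=0$.} Let $E_+\subset E$ be the positive spectral subspace of $A_{11}$. Lemma \ref{limit} and a count of dimensions give $\Sigma(0)=R_1^T(E_++Y)$. By \eqref{onto}, $\bar B$ is onto, and its rank is $n_{1+}$ by Theorem \ref{main}(i). So $\dim BY=n_+-n_{1+}$, which means $N\cap Y=Z$. By the same theorem, $\bar B$ is injective on $E_+$. Hence $N\cap(E_++Y)=Z$, as required.

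For $d=2$, consider the scalar equations
\[
u_t+v_{x_1}=0,\qquad v_t+u_{x_1}+w_{x_2}=0,\qquad w_t-w_{x_1}+v_{x_2}=0,\qquad y_t=-y/\epsilon,
\]
with $v+w=b$ at $x_1=0$. Here $n_+=1$. Let $\kappa$ be the stable exponent and $s=\xi-\kappa$. Substitution shows that $\xi(2s^2+\omega^2)=s^3$ and that $\cS$ is spanned by
\[
V=e^{\kappa x_1}\big((s^2+\omega^2)/s,\ s,\ -i\omega,\ 0\big).
\]
With $a=|BV(0)|=|s-i\omega|$, inequality \eqref{energy} gives
\[
2\gamma\|V\|^2+\omega^2\le2|s^2+\omega^2|\le2a(a+2|\omega|)\le6a^2+\omega^2 .
\]
So $(K_1)$ holds. On the other hand, take $\omega=1$ and a small real $s>0$. Then $\xi=s^3/(2s^2+1)>0$ and $\kappa<0$. As $s\to0$, we have $|A_1V(0)|\to\infty$ and $a\to1$. Thus \eqref{gkc} fails for every $\eta\ge0$.
\end{proof}

\begin{remark}
Condition $(K_0)$ is strictly weaker than $(K_1)$. For $u_t+v_x=0$, $v_t+u_x=-v/\epsilon$, the condition $v(0,t)=b(t)$ is dissipative, but $Y=E=N$ and \eqref{onto} fails. When $(K_0)$ holds, $(K_1)$ fails and $B$ is not dissipative, our convergence result covers initial values in $H_0^1$. We do not know whether it extends to all initial values in $L^2$ in that case.
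\end{remark}

It remains to examine structural stability itself. Yong's first stability condition \cite{Y3} replaces item (iii) of Definition \ref{ssc} by the requirements that $A_0Q+Q^TA_0\le0$ and that $S$ be stable. This suffices for linear Cauchy problems \cite{LS,JL}. It does not suffice in the presence of a boundary.

\begin{prop}\label{airy}
The problem
\begin{gather*}
u_t+v_x=0,\qquad v_t+u_x=(w-v)/\epsilon,\qquad w_t+w_x=-v/\epsilon,\\
(u+v)(0,t)=0,\qquad w(0,t)=b(t),\qquad U_0=0,
\end{gather*}
satisfies the first stability condition and the GKC. For $0\ne b\in C_c^\infty(0,\infty)$ and large $T$, its solutions tend to zero weakly, but not strongly, in $L^2(\Omega_T)$.
\end{prop}

\begin{proof}
Here $S$ has trace $-1$ and determinant $1$, and $Q+Q^T\le0$. Thus \eqref{energy} and \eqref{en2} hold with $\sigma=0$. The boundary condition prescribes the incoming characteristic variables, so \eqref{energy} implies \eqref{gkc}, and \eqref{en2} gives $\|U^\epsilon(t)\|\le\|b\|$. Any weak limit has $v=w=0$, and then $u=0$ by the first equation.

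The modes of the Laplace-transformed system are
\[
e^{\kappa x}\Big(\frac{\kappa(\xi+\kappa)}{\eta\xi},\ -\frac{\xi+\kappa}\eta,\ 1\Big),\qquad
\Big(\xi+\eta-\frac{\kappa^2}\xi\Big)(\xi+\kappa)+\eta^2=0 .
\]
As $\eta\to\infty$, the three numbers $\eta^{-2/3}\kappa$ tend to the cube roots of $\xi$. Two of these, $k_1$ and $k_2$, have negative real parts, and the third has a positive real part. Imposing the boundary conditions, we find
\[
\eta^{-1/3}\,\widehat u(\eta^{-2/3}y,\xi)\to\widehat b(\xi)\,\frac{e^{k_1y}-e^{k_2y}}{k_1-k_2}.
\]
This rescaling preserves the norm of $L^2(\R^+)$. By Plancherel's theorem and Fatou's lemma,
$\liminf_{\epsilon\to0}\int_0^\infty e^{-2t}\|U^\epsilon(t)\|^2dt>0$.
The integral over $t>T$ is at most $e^{-2T}\|b\|^2$, and the assertion follows.
\end{proof}

\end{document}
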